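\documentclass[10pt,journal,letterpaper,onecolumn]{IEEEtran}

\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{An Elementary Analysis\\ of $\ell_1$-norm Support Vector Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The support vector machine with an $\ell_1$-constraint is a common method for sparse classification in high dimensions. Kolleck and Vyb\'\i ral proved that it approximates the direction of an $s$-sparse classifier in $\R^d$ from $O(s\log(d))$ Gaussian samples. We give a short, self-contained proof of their theorem in its whole range of parameters, with smaller constants and with a failure probability that is exponentially small in the number of samples. The proof compares the hinge loss with the probability of misclassification and uses one finite net. It needs no symmetrization, contraction principle or Gaussian concentration of measure. All its tail bounds come from Markov's inequality and the union bound.
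\end{abstract}

\section{Introduction}\label{sec:1}

\subsection{Support Vector Machines}

Given points $x_1,\dots,x_m\in\R^d$ with labels $y_1,\dots,y_m\in\{-1,+1\}$, a linear classification method looks for a vector $w$ such that the sign of $\ip{x_i}{w}$ predicts $y_i$. The soft margin support vector machine (SVM) of Cortes and Vapnik \cite{CV} charges the $i$-th point the \emph{hinge loss} $[1-y_i\ip{x_i}{w}]_+$ and minimizes the total charge over a Euclidean ball. The hinge loss is convex in $w$, and it is at least one at every misclassified point. The second property is the starting point of this paper.

\subsection{$\ell_1$-SVM}

If the classifier is expected to be sparse, one replaces the Euclidean ball by an $\ell_1$-ball, see \cite{BM,ZRHT}. The resulting $\ell_1$-SVM is the program
\begin{equation}\label{eq:svm}
\min_{w\in\R^d}\sum_{i=1}^m[1-y_i\ip{x_i}{w}]_+\quad\text{subject to}\quad\|w\|_1\le R.
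\end{equation}

Kolleck and Vyb\'\i ral \cite{KV} gave a non-asymptotic recovery guarantee for \eqref{eq:svm} with Gaussian data. Following Plan and Vershynin \cite{PV}, they control the hinge loss uniformly by symmetrization and Gaussian concentration. They then estimate its expectation, a double integral, from below and distinguish three cases for the minimizer. Genzel and Stollenwerk \cite{GS} treated general convex constraints and obtained faster rates, using Mendelson's small ball method. Chinot, Kuchelmeister, L\"offler and van de Geer \cite{CKLG} studied the related classifiers of maximal $\ell_1$-margin by means of hyperplane tessellations and Maurey's empirical method.

\subsection{Main results}

We give an elementary proof of the main theorem of \cite{KV}, which is contained in Theorem \ref{theo:main} below. It rests on two observations.

First, the expected hinge loss of the minimizer is not needed. A vector at angle $\theta$ from the true classifier misclassifies a Gaussian point with probability $\theta/\pi$, whatever its length. This replaces the double integral and the case distinction.

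Second, the uniform estimate follows from a single net, provided that we truncate the loss and measure it in $L_2$. A net of accuracy $u$ has $\exp(O(u^{-2}\log(d)))$ points, and a deviation of size $u$ at one point has probability at most $e^{-mu^2}$. The union bound therefore requires $m$ of order $u^{-4}\log(d)$. For the mean of the loss we would need $u\approx\eps$ to reach accuracy $\eps$. For its $L_2$-norm $u\approx\sqrt\eps$ is enough, and this gives exactly the order $\eps^{-2}\log(d)$ of \cite{KV}.

The ingredients are known, and our contribution is their combination into a short proof. The formula for the angle can be found in \cite[Lemma 3.2]{GW}; it was used for 1-bit compressed sensing in \cite{AV}. The net is due to Maurey \cite{Pi}. Its use for margin bounds goes back to Schapire, Freund, Bartlett and Lee \cite{SFBL}, whose argument is the closest to ours; see also \cite{Zh}. The same balance between the accuracy and the size of the net occurs in convex aggregation \cite{Ts}. Comparing square roots of test and training errors is the idea behind the optimistic rates of \cite{SST,ZDKS}, and the scalar inequality that we use for this is due to Okamoto \cite{Ok} in the binomial case. We prove each of these facts in the form in which we need it.

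\subsection{Organization}

Section \ref{sec:2} fixes the model, states two auxiliary theorems and derives the main result from them. Their proofs are in Section \ref{sec:3}. Section \ref{sec:4}, which is independent of these proofs, gives a short argument for the second result of \cite{KV}, on the $\ell_1$-SVM with an additional $\ell_2$-constraint. Section \ref{sec:5} compares our proof with other approaches.

\subsection{Notation}

We write $[t]_+=\max(t,0)$, and $\log$ is the natural logarithm. The canonical basis of $\R^d$ is $e_1,\dots,e_d$, and $x_{ij}=\ip{x_i}{e_j}$. Results of \cite{KV} are numbered as in its arXiv version.

\section{$\ell_1$-norm support vector machines}\label{sec:2}

We work in the model of \cite{KV}.

\medskip
\noindent\framebox{\parbox{0.96\columnwidth}{
{\bf Standing assumptions:}
\begin{enumerate}
\item[(i)] $d\ge2$, $R\ge1$, and the unknown vector $a\in\R^d$ satisfies $\|a\|_2=1$ and $\|a\|_1\le R$.
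\item[(ii)] The points $x,x_1,\dots,x_m$ are independent with distribution $\mathcal N(0,r^2\mathrm{Id})$, where $r>0$.
\item[(iii)] Their labels are $y=\mathrm{sign}(\ip{x}{a})$ and $y_i=\mathrm{sign}(\ip{x_i}{a})$.
\item[(iv)] We put $K=\{w\in\R^d:\|w\|_1\le R\}$ and $f(w)=\frac1m\sum_{i=1}^m[1-y_i\ip{x_i}{w}]_+$.
\end{enumerate}}}
\medskip

Let $\theta(w)\in[0,\pi]$ be the angle between $w$ and $a$, with $\theta(0)=\pi$. The truncated hinge loss $\psi(t)=\min(1,[1-t]_+)$ is $1$-Lipschitz, takes values in $[0,1]$ and equals one for $t\le0$. We consider its true and empirical $L_2$-norms
\[
L(w)=\Big(\E\,\psi(y\ip{x}{w})^2\Big)^{1/2},\qquad
L_m(w)=\Big(\frac1m\sum_{i=1}^m\psi(y_i\ip{x_i}{w})^2\Big)^{1/2}.
\]
Note that $L$ is a deterministic function on $\R^d$. Since $\psi(t)^2\le[1-t]_+$ and $a\in K$, every minimizer $\hat a$ of \eqref{eq:svm} satisfies
\begin{equation}\label{eq:basic}
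L_m(\hat a)^2\le f(\hat a)\le f(a).
\end{equation}
The next two theorems pass from the two ends of \eqref{eq:basic} to expected values, and estimate these.

\begin{theo}\label{theo:conc}
Let the standing assumptions hold, and let $k\in\N$ and $u>0$. With probability at least
\[
1-\big((2d)^k+1\big)e^{-mu^2}-d\,e^{-m/7}
\]
we have both $\sqrt{f(a)}\le\sqrt{\E f(a)}+u$ and
\[
L(w)\le L_m(w)+u+rR\sqrt{6/k}\qquad\text{for all }w\in K.
\]
\end{theo}

\begin{theo}\label{theo:mean}
Let the standing assumptions hold. Then
\[
L(w)^2\ge\frac{\theta(w)}{\pi}\quad\text{for all }w\in\R^d,\qquad\text{and}\qquad\E f(a)\le\frac1{r\sqrt{2\pi}}.
\]
\end{theo}

Together with \eqref{eq:basic}, they give the recovery guarantee.

\begin{theo}\label{theo:main}
Let the standing assumptions hold, and suppose that
\[
0<\eps<0.18,\qquad r>\frac{\sqrt{2\pi}}{0.57-\pi\eps},\qquad m\ge2500\,\eps^{-2}r^2R^2\log(2d).
\]
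Then, with probability at least $1-3e^{-m\eps/100}$, every minimizer $\hat a$ of \eqref{eq:svm} satisfies $\ip{a}{\hat a}>0$ and
\begin{equation}\label{eq:main}
\frac{\big\|a-\hat a/\|\hat a\|_2\big\|_2}{\ip{a}{\hat a/\|\hat a\|_2}}
\le\frac65\Big(\pi\eps+\frac{\sqrt{2\pi}}{r}\Big).
\end{equation}
\end{theo}

\begin{remark}
\begin{enumerate}
\item Theorem II.3 of \cite{KV} asserts, for the same $\eps$ and $r$ and for $m\ge C\eps^{-2}r^2R^2\log(d)$, the bound $C'(\eps+1/r)$ with probability at least $1-\gamma d^{-C''}$. As $\log(2d)\le2\log(d)$, we recover it with $C=5000$, $C'=4$, $\gamma=3$ and $C''=25$. For an $s$-sparse $a$ one may take $R=\sqrt s$.
\item The explicit versions in \cite[Remark II.4]{KV} follow as well. They have $2e^{1/2}$ in place of $6/5$. Their hypothesis implies $m\ge8(18+t)^2\eps^{-2}r^2R^2\log(2d)$ with a parameter $t>0$, and their bound on the failure probability exceeds $8(2d)^{-t^2/16}$. For such $m$, Theorem \ref{theo:main} applies and $3e^{-m\eps/100}\le3(2d)^{-t^2/16}$.
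\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We use Theorem \ref{theo:conc} with $u=\sqrt{\eps/32}$ and $k=\lceil48r^2R^2/\eps\rceil$, so that $rR\sqrt{6/k}\le2u$. Since $r,R\ge1$, we have $k\le49r^2R^2/\eps$, and hence $k\log(2d)\le m\eps/50$. Also $\log(d)\le m/2500$. The failure probability is therefore at most
\[
2e^{m\eps/50-m\eps/32}+e^{-m/8}\le3e^{-m\eps/100}.
\]
On the event of Theorem \ref{theo:conc}, we obtain from Theorem \ref{theo:mean} and \eqref{eq:basic} that $\theta=\theta(\hat a)$ satisfies
\[
\sqrt{\theta/\pi}\le L(\hat a)\le L_m(\hat a)+3u\le\sqrt{f(a)}+3u\le\big(r\sqrt{2\pi}\big)^{-1/2}+4u.
\]
Squaring and using $(\alpha+\beta)^2\le2\alpha^2+2\beta^2$ gives
\[
\theta\le\frac{\sqrt{2\pi}}{r}+\pi\eps<0.57.
\]
In particular $\hat a\ne0$. The denominator in \eqref{eq:main} is $\cos\theta\ge1-\theta^2/2>5/6$, and the numerator is $2\sin(\theta/2)\le\theta$.
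\end{proof}

\section{Proofs}\label{sec:3}

It remains to prove Theorems \ref{theo:conc} and \ref{theo:mean}.

\subsection{Concentration of the loss}

We need two lemmas. The first is a form of the Chernoff bound, cf.\ \cite{Ok}.

\begin{lemma}\label{lemma:sqrt}
Let $Y_1,\dots,Y_m$ be i.i.d.\ random variables with values in $[0,1]$ and mean $p$, let $\bar Y$ be their average, and let $u>0$. Each of the events
\[
\sqrt{\bar Y}>\sqrt p+u\qquad\text{and}\qquad\sqrt{\bar Y}<\sqrt p-u
\]
has probability at most $e^{-mu^2}$.
\end{lemma}

\begin{proof}
We may assume $p>0$, and for the second event also $\sqrt p>u$. Put $q=(\sqrt p\pm u)^2$, with the sign of the event in question, and define $\lambda$ by $e^\lambda=\sqrt{q/p}$. In both cases the event implies $\lambda\bar Y\ge\lambda q$. By convexity, $\E e^{\lambda Y_i}\le1+(e^\lambda-1)p\le\exp((e^\lambda-1)p)$. Markov's inequality for $e^{m\lambda\bar Y}$ thus bounds the probability by $\exp(m[(e^\lambda-1)p-\lambda q])$. Finally, $-\lambda\le e^{-\lambda}-1$ yields
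\[
(e^\lambda-1)p-\lambda q\le(e^\lambda-1)p+(e^{-\lambda}-1)q=2\sqrt{pq}-p-q=-u^2.\qedhere
\]
\end{proof}

The second lemma is Maurey's \cite{Pi}. Let $V$ be the set of all averages of $k$ vectors taken, with repetitions allowed, from $\{\pm Re_1,\dots,\pm Re_d\}$. This set is deterministic and has at most $(2d)^k$ elements.

\begin{lemma}\label{lemma:net}
For every positive semidefinite quadratic form $Q$ on $\R^d$ and every $w\in K$ there is $v\in V$ with
\[
Q(w-v)\le\frac{R^2}{k}\max_jQ(e_j).
\]
\end{lemma}

\begin{proof}
As $K$ is the convex hull of the vectors $\pm Re_j$, there are i.i.d.\ random vectors $\xi_1,\dots,\xi_k$ with values in $\{\pm Re_j\}$ and mean $w$. Their average $\bar\xi$ lies in $V$. When we expand the quadratic form, the mixed terms have mean zero, so
\[
\E\,Q(w-\bar\xi)=\frac{\E\,Q(\xi_1)-Q(w)}{k}\le\frac{R^2}{k}\max_jQ(e_j).
\]
Some value $v$ of $\bar\xi$ satisfies the same bound.
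\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{theo:conc}}]
The summands $[1-|\ip{x_i}{a}|]_+$ of $f(a)$ lie in $[0,1]$, and so do the summands of $L_m(v)^2$. By Lemma \ref{lemma:sqrt} and the union bound,
\begin{equation}\label{eq:event1}
\sqrt{f(a)}\le\sqrt{\E f(a)}+u\qquad\text{and}\qquad L(v)\le L_m(v)+u\quad\text{for all }v\in V,
\end{equation}
except with probability $((2d)^k+1)e^{-mu^2}$. Next, $\E\exp(x_{ij}^2/(4r^2))=\sqrt2$, so Markov's inequality gives $\P(\sum_ix_{ij}^2>2mr^2)\le(2/e)^{m/2}\le e^{-m/7}$ for each $j$. Hence
\begin{equation}\label{eq:event2}
\frac1m\sum_{i=1}^mx_{ij}^2\le2r^2\quad\text{for all }j=1,\dots,d,
\end{equation}
except with probability $de^{-m/7}$.

Fix a sample for which \eqref{eq:event1} and \eqref{eq:event2} hold, and put
\[
A(h)=\big(\E\ip{x}{h}^2\big)^{1/2}=r\|h\|_2,\qquad B(h)=\Big(\frac1m\sum_{i=1}^m\ip{x_i}{h}^2\Big)^{1/2}.
\]
By \eqref{eq:event2}, the quadratic form $Q=A^2+B^2$ satisfies $Q(e_j)\le3r^2$. Given $w\in K$, Lemma \ref{lemma:net} therefore provides $v\in V$ with
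\[
A(w-v)+B(w-v)\le\sqrt{2Q(w-v)}\le rR\sqrt{6/k}.
\]
Since $\psi$ is $1$-Lipschitz, the triangle inequality in $L_2$ gives $L(w)\le L(v)+A(w-v)$ and $L_m(v)\le L_m(w)+B(w-v)$. Joining these two inequalities by \eqref{eq:event1}, we get
\[
L(w)\le L_m(w)+u+A(w-v)+B(w-v)\le L_m(w)+u+rR\sqrt{6/k}.\qedhere
\]
\end{proof}

\subsection{Estimate of the expected values}

\begin{proof}[{\bf Proof of Theorem \ref{theo:mean}}]
We have $L(0)=1=\theta(0)/\pi$. For $w\ne0$, project $x$ onto a plane containing $a$ and $w$. The direction of the projection is uniformly distributed, and $\ip{x}{a}$ and $\ip{x}{w}$ have opposite signs when it falls into one of two opposite sectors of angle $\theta(w)$. As $\psi=1$ on $(-\infty,0]$,
\[
L(w)^2\ge\P(y\ip{x}{w}\le0)=\frac{2\theta(w)}{2\pi}.
\]
The density of $\ip{x}{a}\sim\mathcal N(0,r^2)$ is at most $1/(r\sqrt{2\pi})$, and so
\[
\E f(a)=\E[1-|\ip{x}{a}|]_+\le\frac1{r\sqrt{2\pi}}\int_{-1}^1(1-|t|)\,dt=\frac1{r\sqrt{2\pi}}.\qedhere
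\]
\end{proof}

The proof of Theorem \ref{theo:main} is now complete.

\section{$\ell_1$-SVM with additional $\ell_2$-constraint}\label{sec:4}

Kolleck and Vyb\'\i ral also study the program
\begin{equation}\label{eq:svm2}
\min_{w\in\R^d}f(w)\quad\text{subject to}\quad\|w\|_1\le R\ \text{ and }\ \|w\|_2\le1.
\end{equation}
Here even the net can be avoided. We replace $f$ by its tangent at $a$, which also appears in \cite{GS}, and treat this linear function as in \cite{PV}.

\begin{theo}\label{theo:l2}
Let the standing assumptions hold, and let $0<\eps\le1$ and $r\ge1$. With probability at least $1-2d\exp(-m\eps^2/(128r^2R^2))$, every minimizer $\hat a$ of \eqref{eq:svm2} satisfies
\[
\|a-\hat a\|_2^2\le\frac{\eps}{\kappa},\qquad\text{where}\quad\kappa=\sqrt{2/\pi}\;r\big(1-e^{-1/(2r^2)}\big).
\]
\end{theo}

\begin{remark}
For $m\ge256\,\eps^{-2}r^2R^2\log(2d)$ the failure probability is at most $1/(2d)$. Thus Theorem \ref{theo:l2} contains \cite[Theorem IV.1]{KV}, where $\eps<1/2$ and $r>2\sqrt{2\pi}/(1-2\eps)$.
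\end{remark}

\begin{proof}[Proof of Theorem \ref{theo:l2}]
Let $b_i=1$ if $|\ip{x_i}{a}|\le1$ and $b_i=0$ otherwise, and put $g=\frac1m\sum_ib_iy_ix_i$. Then $f(w)\ge\frac1m\sum_ib_i-\ip{g}{w}$ for all $w$, with equality at $w=a$. So $f(\hat a)\le f(a)$ implies $\ip{g}{a-\hat a}\le0$. Using $\|\hat a\|_2\le1$, we get
\[
\frac\kappa2\|a-\hat a\|_2^2\le\kappa\ip{a}{a-\hat a}\le\ip{\kappa a-g}{a-\hat a}\le2R\,\|g-\kappa a\|_\infty.
\]
It therefore suffices to show that $\|g-\kappa a\|_\infty\le\tau:=\eps/(4R)$ with the stated probability.

The component of $x_i$ orthogonal to $a$ has mean zero and is independent of $b_iy_i$. Hence $\E g=\E(b_1|\ip{x_1}{a}|)\,a=\kappa a$. Fix $j$ and a sign, and let $\xi=\pm b_1y_1x_{1j}$. From $e^t\le t-1+2\cosh t$ and $|\xi|\le|x_{1j}|$ we obtain, for $0\le\lambda\le1/r$,
\[
\E e^{\lambda\xi}\le\lambda\E\xi-1+2e^{\lambda^2r^2/2}\le1+\lambda\E\xi+2\lambda^2r^2\le\exp(\lambda\E\xi+2\lambda^2r^2).
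\]
Markov's inequality with $\lambda=\tau/(4r^2)$ gives $\P(\pm(g_j-\kappa a_j)>\tau)\le\exp(-m\tau^2/(8r^2))$. A union bound over the $2d$ choices of $j$ and the sign finishes the proof.
\end{proof}

\section{Discussion}\label{sec:5}

The recovery guarantee for the $\ell_1$-SVM follows from two scalar tail bounds, one variance computation and the triangle inequality. There are other ways to reach a uniform estimate like Theorem \ref{theo:conc}. Combined with Theorem \ref{theo:mean}, the margin bounds of \cite{KP} would also give Theorem \ref{theo:main} up to constants, but they rest on symmetrization, the contraction principle and the bounded differences inequality. The square root bounds of \cite{ZDKS} rest on the Gaussian minimax theorem. For the $\ell_1$-ball, Lemmas \ref{lemma:sqrt} and \ref{lemma:net} take the place of all these tools, with no loss of logarithmic factors.

The price is that our net is specific to convex hulls of few points, so the proof does not cover the general constraint sets of \cite{GS}. We have also kept the dependence of $m$ on $\eps$ and $r$ from \cite{KV}, and make no claim that it is optimal.

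\begin{thebibliography}{99}

\bibitem{AV} M. E. Ahsen and M. Vidyasagar, ``An approach to one-bit compressed sensing based on probably approximately correct learning theory,'' arXiv:1710.07973, 2017.

\bibitem{BM} P. S. Bradley and O. L. Mangasarian, ``Feature selection via concave minimization and support vector machines,'' in \emph{Proc. 15th Int. Conf. Machine Learning}, 1998, pp. 82--90.

\bibitem{CKLG} G. Chinot, F. Kuchelmeister, M. L\"offler, and S. van de Geer, ``AdaBoost and robust one-bit compressed sensing,'' arXiv:2105.02083, 2021.

\bibitem{CV} C. Cortes and V. Vapnik, ``Support-vector networks,'' \emph{Machine Learning}, vol. 20, pp. 273--297, 1995.

\bibitem{GS} M. Genzel and A. Stollenwerk, ``Robust 1-bit compressed sensing via hinge loss minimization,'' arXiv:1804.04846, 2018.

\bibitem{GW} M. X. Goemans and D. P. Williamson, ``Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming,'' \emph{J. ACM}, vol. 42, pp. 1115--1145, 1995.

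\bibitem{KV} A. Kolleck and J. Vyb\'\i ral, ``Non-asymptotic analysis of $\ell_1$-norm support vector machines,'' arXiv:1509.08083, 2015.

\bibitem{KP} V. Koltchinskii and D. Panchenko, ``Empirical margin distributions and bounding the generalization error of combined classifiers,'' \emph{Ann. Statist.}, vol. 30, pp. 1--50, 2002.

\bibitem{Ok} M. Okamoto, ``Some inequalities relating to the partial sum of binomial probabilities,'' \emph{Ann. Inst. Statist. Math.}, vol. 10, pp. 29--35, 1958.

\bibitem{Pi} G. Pisier, ``Remarques sur un r\'esultat non publi\'e de B. Maurey,'' \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, exp. no. 5, 1980--1981.

\bibitem{PV} Y. Plan and R. Vershynin, ``Robust 1-bit compressed sensing and sparse logistic regression: a convex programming approach,'' \emph{IEEE Trans. Inform. Theory}, vol. 59, pp. 482--494, 2013.

\bibitem{SFBL} R. E. Schapire, Y. Freund, P. Bartlett, and W. S. Lee, ``Boosting the margin: a new explanation for the effectiveness of voting methods,'' \emph{Ann. Statist.}, vol. 26, pp. 1651--1686, 1998.

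\bibitem{SST} N. Srebro, K. Sridharan, and A. Tewari, ``Optimistic rates for learning with a smooth loss,'' arXiv:1009.3896, 2010.

\bibitem{Ts} A. B. Tsybakov, ``Optimal rates of aggregation,'' in \emph{Learning Theory and Kernel Machines}, Springer, 2003, pp. 303--313.

\bibitem{Zh} T. Zhang, ``Covering number bounds of certain regularized linear function classes,'' \emph{J. Mach. Learn. Res.}, vol. 2, pp. 527--550, 2002.

\bibitem{ZDKS} L. Zhou, Z. Dai, F. Koehler, and N. Srebro, ``Uniform convergence with square-root Lipschitz loss,'' arXiv:2306.13188, 2023.

\bibitem{ZRHT} J. Zhu, S. Rosset, T. Hastie, and R. Tibshirani, ``1-norm support vector machines,'' in \emph{Advances in Neural Information Processing Systems 16}, 2004, pp. 49--56.

\end{thebibliography}

\end{document}
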